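\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{\Large\bf Searching the Web Graph by Random Walks: Exact Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of search times of a random walk that recognizes its destination from distance $r$, on Tadi\'c's Web graph and on growing trees with $N$ nodes. For the next-near-neighbor search, $r=2$, we obtain the probability of success within $t=N^b$ steps for every $0<b<1$, up to logarithmic factors. On the Web graph at its standard parameters it is $(t/N)^{1/12}$ for $t\ge N^{1/5}$. The asymptotic slope of the distribution is therefore $11/12$, and not the value near $3/2$ fitted in simulations. The exponent of $t/N$ decreases geometrically with $r$, while on trees it does not depend on $r$. We also find the best exponent available to any search strategy, and a local strategy that attains it.
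\end{abstract}
\maketitle

\section{Introduction}

A network that grows without central control has to be searched without a map. A simple way to do so is to let a packet walk at random until its destination comes into view. The time this takes depends on the rule that built the graph and on how far the walker can see.

Tadi\'c \cite{T03} simulated such walks with a horizon of two links. She found power-law distributions of search times, with slope $1.541$ on her model of the Web \cite{T01}, $0.98$ on a scale-free tree and $0.425$ on a randomly grown graph, and concluded that closed cycles make a graph easier to search. Tadi\'c and Thurner \cite{TT} fitted the slopes $1.42$, $0.80$ and $0.48$. For the Web graph they proposed a stable law of index close to $1/2$ and a multifractal dependence on the graph size.

Analytical work has addressed related quantities. Adamic {\it et al.} \cite{ALPH} estimated search costs in power-law random graphs by generating functions, and proposed steering toward nodes of high degree. Mihail, Saberi and Tetali \cite{MST} proved sublinear bounds on discovery times for walks with look-ahead on such graphs. Cooper and Frieze \cite{CF} found the cover time with look-ahead on the Barab\'asi--Albert graph. Duchon, Eggemann and Hanusse \cite{DEH} proved a lower bound of order $\sqrt N$ for the local search of a designated node in growing graphs. Recent papers treat the mixing of the simple walk on preferential attachment graphs \cite{SY} and its cover time on growing trees \cite{AGM}. To our knowledge the search-time exponents of \cite{T03,TT} have not been derived.

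Here we derive them, with matching upper and lower bounds, and extend them to any fixed horizon and to optimal search. The proofs use the urn representation of Berger {\it et al.} \cite{BBCS} and Cheeger's inequality \cite{SJ}. They also use two devices from the theory of distances in scale-free graphs: truncated path counting, and climbing from hub to hub, either directly or through young nodes \cite{CL,DHH,DMM}.

\section{Graph growth: the Web graph and two trees}

We use the rule of \cite{T01,T03} with one link per step, and write $p$ for the parameter $\tilde\alpha$. The graph starts as node $1$ with a loop. At step $s\ge2$ we add node $s$ and a link from a tail $O_s$ to a head $H_s$. With probability $p$ the tail is the new node, and we put $\xi_s=1$. Otherwise $\xi_s=0$ and the tail is an old node. Old nodes $k<s$ are chosen as head and as tail independently, with probabilities
\[
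\frac{\alpha+q_{in}(k)}{(1+\alpha)(s-1)}\qquad\text{and}\qquad\frac{\alpha+q_{out}(k)}{(1+\alpha)(s-1)} ,
\]
where $q_{in},q_{out}$ are the current in- and out-degrees. Links are never removed, and multiple links are kept. Growth stops at $N$ nodes.

The {\it Web graph} has $0<\alpha<1$ and $0<p<1$. The {\it trees} have $p=1$ and $0<\alpha\le\infty$, where $\alpha=\infty$ means uniform attachment. Put
\[
\gamma=\frac1{1+\alpha},\qquad \eta=(1-p)\gamma,\qquad w_x=\frac Nx .
\]
We call $w_x$ the {\it weight} of node $x$. For the Web graph we also need
\begin{equation}
\lambda=\max\Big\{1,\frac{1-p}{\alpha}\Big\},\qquad \mu=\frac1\alpha,\qquad
\Lambda_k=\max\{\lambda^i\mu^j:\ i,j\in\mathbb Z_{\ge0},\ i+2j=k\}.
\label{Lambda}
\end{equation}
With $\zeta=\max\{\eta,1-\gamma\}$ we have $\lambda=\zeta/(1-\gamma)$, $\mu=\gamma/(1-\gamma)$ and $1-\gamma\le\zeta<\gamma$.

Distances ignore the direction of links. The degree $d(x)$ counts all link ends at $x$, and $B_r(S)$ is the set of nodes within distance $r$ of $S$. We write $A\lesssim B$ if $A\le(\log N)^CB$ for all large $N$, where $C$ depends only on the fixed parameters, and $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. The abbreviation w.h.p.\ means with probability tending to one. By Markov's inequality, $\E X\lesssim B$ implies $X\lesssim B$ w.h.p.\ for $X\ge0$. We use the Chernoff bounds $\Prob(X\le m/2)\le e^{-m/8}$ and $\Prob(X\ge2m+a)\le e^{-a/3}$ for a sum $X$ of independent $[0,1]$-valued variables with mean $m$.

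\subsection*{Independent Links}

Following \cite{BBCS}, choose $H_s$ by asking, for $k=s-1,s-2,\dots$, whether $H_s=k$ given that $H_s\le k$. For fixed $k$ the answers form a two-color P\'olya urn, and the urns for different $k$ run independently. The same holds for the tails given the $\xi_s$, because a step with $\xi_s=1$ changes no older out-degree. De Finetti's theorem then gives the following description. Let $\psi_1=\phi_1=1$, and given the $\xi_k$ take independent variables
\[
\psi_k\sim{\rm Beta}\big(\alpha,(1+\alpha)k-\alpha\big),\qquad
\phi_k\sim{\rm Beta}\big(\alpha+\xi_k,(1+\alpha)k-\alpha-\xi_k\big),\qquad k\ge2 .
\]
For $\alpha=\infty$ take $\psi_k=\phi_k=1/k$. Given the {\it environment} $(\xi_k,\psi_k,\phi_k)_k$, all heads and tails are independent, and
\[
\Prob(H_s=k)=\psi_k\prod_{k<j<s}(1-\psi_j).
\]
The same formula with $\phi$ holds for $O_s$ when $\xi_s=0$.

The variables $\log(1-\psi_k)$ and $\log(1-\phi_k)$ have means $-(1-\gamma)/k+O(k^{-2})$ and $-(1-\eta)/k+O(k^{-2})$, and variances $O(k^{-2})$. Their centered series thus converge almost surely. Hence, up to constant factors that depend on the environment but not on $k<s$,
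\begin{equation}
\Prob(H_s=k)\asymp\psi_k(k/s)^{1-\gamma},\qquad
\Prob(O_s=k)\asymp\phi_k(k/s)^{1-\eta}\quad(\xi_s=0).
\label{prob}
\end{equation}
The variables $k\psi_k$ and $k\phi_k$ have uniformly exponential tails, so almost surely they are $O(\log(k+1))$. Call $k$ {\it fit} if both are at least $1$. Node $1$ is fit, and by the strong law of large numbers the fit nodes have positive density. The steps with $\xi_s=1$ have density $p$.

We now fix an environment with these properties. Constants $c>0$ may depend on it and may change from line to line. What holds w.h.p.\ in almost every environment also holds w.h.p.\ without conditioning.

Call link $s$ {\it late} if $s>N/2$, and node $x$ {\it young} if $x>N/4$. For $2\le U\le N$ let $K(U)$ be the set of fit nodes of weight at least $U$, so that $|K(U)|\ge cN/U$. For late $s$ and fit $x\le N/2$, Eq.\ (\ref{prob}) gives
\begin{equation}
\Prob(H_s=x)\ge \frac{c\,w_x^\gamma}N,\qquad \Prob(H_s\in K(U))\ge cU^{\gamma-1},\qquad
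\Prob(O_s=x)\ge \frac{c\,w_x^\eta}N\quad(\xi_s=0).
\label{low}
\end{equation}

\begin{lemma}\label{deg}
Let $d'(x)$ count the link ends at $x$ whose other end is young. W.h.p., for all $x$, we have $d(x)\lesssim w_x^\gamma$ and $d(x)\lesssim1+d'(x)$. Also $d(x)\ge cw_x^\gamma$ for all fit $x$ with $w_x^\gamma\ge\log^2N$.
\end{lemma}

\begin{proof}
Let $m_x=N\psi_xw_x^{\gamma-1}+N\phi_xw_x^{\eta-1}$, omitting the second term if $p=1$. By (\ref{prob}), $\E d(x)\lesssim1+m_x\lesssim w_x^\gamma$. A late link with $\xi_s=1$ has a young tail. A late link with $\xi_s=0$ has a young head with probability at least $c$, by (\ref{low}). Hence $\E d'(x)\ge cm_x$ for $x\le N/4$. Chernoff bounds and a union bound give the first claim, and the second for $x\le N/4$. For young $x$ the second claim follows from the first. The last claim follows in the same way from (\ref{low}).
\end{proof}

\subsection*{Links Between Hubs}

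This subsection concerns the Web graph. By (\ref{prob}), the expected number of links joining $x<y$ is
\[
\lesssim x^{-\gamma}y^{\gamma-1}+x^{-\gamma}y^{-\eta}\sum_{y<s\le N}s^{\gamma+\eta-2}
\ \lesssim\ \kappa(x,y):=\frac{w_x^\gamma w_y^\zeta+w_x^\zeta w_y^\gamma}{N}.
\]
Distinct pairs of nodes need distinct links, and links are independent. So there is a power $\ell_0$ of $\log N$ such that, for any family of distinct pairs $\{x_i,y_i\}$ with $x_i\ne y_i$,
\begin{equation}
\Prob(\text{all the pairs are linked})\le\prod_i\min\{1,\ell_0\kappa(x_i,y_i)\}.
\label{pairs}
\end{equation}

By (\ref{low}), each fit node in $(N/4,N/2]$ is the tail of at least two late links with probability at least $c$. Changing one tail changes the number of such nodes by at most two. By the bounded differences inequality there are w.h.p.\ at least $cN$ of them. For each we select two of its late links by a rule that depends only on the tails, and call the pair a {\it bridge} between their heads. Different bridges share no link. Given the tails, the ends of all bridges are independent and obey (\ref{low}).

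\begin{lemma}\label{climb}
Fix $r\ge1$ and $\delta>0$, and let $N^\delta\le U\le N$. W.h.p.:

(a) $|B_r(K(U))|\gtrsim NU^{-(1-\gamma)/\Lambda_{r-1}}$;

(b) every node of $K(U)$ is joined to node $1$ by a chain of nodes of $K(U)$ in which consecutive nodes are at distance at most two.
\end{lemma}

\begin{proof}
Let $\ell=(\log N)^{2/(1-\gamma)}$, let $2\le V,V'\le N$, and let $x\in K(V)$. By (\ref{low}), the expected number of late links from $x$ to $K(V')$ is at least $cV^\eta V'^{\gamma-1}$. The expected number of bridges from $x$ to $K(V')$ is at least $cV^\gamma V'^{\gamma-1}$. The first number is at least $c\log^2N$ if $\lambda>1$ and $V'\le V^\lambda/\ell$, and the second is if $V'\le V^\mu/\ell$. Thus w.h.p.
\begin{equation}
\begin{aligned}
K(V)&\subset B_1(K(V'))&&\text{if }\lambda>1\text{ and }V'\le V^\lambda/\ell,\\
K(V)&\subset B_2(K(V'))&&\text{if }V'\le V^\mu/\ell .
\end{aligned}
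\label{steps}
\end{equation}

For (a), write $\Lambda_{r-1}=\rho_1\cdots\rho_m$ with factors $\lambda$ and $\mu$ as in (\ref{Lambda}), dropping factors equal to $1$. Put $V_m=U$ and $V_{j-1}=(\ell V_j)^{1/\rho_j}$. Then $V_0\approx U^{1/\Lambda_{r-1}}$, and (\ref{steps}) gives $K(V_0)\subset B_{r-1}(K(U))$. Each node $s>N/2$ with $\xi_s=1$ links to $K(V_0)$ with probability at least $cV_0^{\gamma-1}$, independently. W.h.p.\ at least $cNV_0^{\gamma-1}$ of them do.

For (b), start from $V=U$ and repeatedly replace $V$ by $\min\{N,V^\mu/\ell\}$. Since $\mu>1$, we reach $K(N)=\{1\}$ after a bounded number of steps.
\end{proof}

\section{Random Walks with look-ahead}

A start $u$ and a destination $v$ are chosen uniformly and independently. At each step the walker crosses the link at a uniformly chosen link end of its current node. It stays put if the node is isolated. The search time $T$ is the first time at which the walker is in $B_r(v)$, where $r\ge1$ is fixed. Delivery takes at most $r$ more steps. The case $r=2$ is the search of \cite{T03,TT}. For a given graph let
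\[
F_r(t)=\Prob(T\le t\mid\text{graph}).
\]
In the theorems $t=N^b$, with $0<b<1$ fixed.

\subsection*{Search Times and Graph Topology}

\begin{theorem}\label{web}
On the Web graph, let $\theta_r=\alpha/\Lambda_{r-1}$. W.h.p.
\begin{align}
F_r(t)&\approx(t/N)^{\theta_r}&&\text{if } b\ge1-\gamma,\ r\ge1,\label{long}\\
F_r(t)&\approx t\,N^{-(1-\gamma)(1+1/\Lambda_{r-1})}&&\text{if } b\le1-\gamma,\ r\in\{1,2\}.\label{short}
\end{align}
\end{theorem}

\begin{theorem}\label{tree}
On the trees, for every $r\ge1$, w.h.p.
\[
F_r(t)\approx t/N+t^{1-\gamma}N^{2\gamma-2}.
\]
\end{theorem}

A law $F\propto t^\sigma$ corresponds to a histogram $P(T)\propto T^{-\tau}$ with $\tau=1-\sigma$. Precisely, for $b<b'$ the theorems show that the bin $(N^b,N^{b'}]$ has mass $\approx F_r(N^{b'})$. The standard parameters $\alpha=p=1/4$ give $\gamma=4/5$, $\lambda=3$, $\mu=4$ and $\theta_r=3^{1-r}/4$. For $r=2$ we obtain the following values.

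\begin{center}
\begin{tabular}{l|l|l|c|c}
graph & range & $F_2(t)$ & $\tau$ & fits in \cite{T03}, \cite{TT}\\ \hline
Web & $b\le1/5$ & $tN^{-4/15}$ & $0$ & \\
 & $b\ge1/5$ & $(t/N)^{1/12}$ & $11/12$ & $1.541$, $1.42$\\ \hline
tree, $\alpha=1/4$ & $b\le3/4$ & $t^{1/5}N^{-2/5}$ & $4/5$ & $0.98$, $0.80$\\
 & $b\ge3/4$ & $t/N$ & $0$ & \\ \hline
tree, $\alpha=\infty$ & all $b$ & $t/N$ & $0$ & $0.425$, $0.48$
\end{tabular}
\end{center}

The mass of a bin increases with its position. A slope above $1$ therefore cannot persist over any range $N^b\le T\le N^{b'}$ with $b'<1$, and a stable law of index $1/2$ is excluded there. The approach to the limit is slow, since $N^{-1/15}$ is still about $0.54$ at $N=10^4$. Conditioning on $u$ and $v$ being connected does not change the exponents, because by (\ref{long}) that event has probability $N^{-o(1)}$.

The qualitative conclusion of \cite{T03} does hold, at every time scale. For equal $\alpha<1$ and every $b$, already $F_1$ on the Web graph exceeds every $F_r$ on the tree by a power of $N$. For $b\le1-\gamma$ this follows from $F_1\approx tN^{2\gamma-2}$. For $b\ge1-\gamma$ it follows from $\alpha(1-b)<\min\{1-b,(1-\gamma)(2-b)\}$.

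We can also compare the random walk with the best possible search. A {\it strategy} is any rule for visiting nodes that learns nothing about $v$ until it enters $B_r(v)$. It may know the whole graph and may jump.

\begin{theorem}\label{opt}
On the Web graph, for every $r\ge1$, w.h.p.
\begin{equation}
\max_{|S|\le t+1}\frac{|B_r(S)|}N\approx(t/N)^{\gamma\theta_r}.
\label{best}
\end{equation}
No strategy succeeds within $t$ steps with a larger probability. If $r\ge2$ and $b\ge1-\gamma$, this order is attained by a walker that starts at a uniform node, moves along links, and sees only the nodes within distance two and their degrees.
\end{theorem}

Thus steering improves the exponent by exactly the factor $\gamma$, from $1/12$ to $1/15$ in the standard case. With a fixed horizon, every strategy needs $N^{1-o(1)}$ steps to succeed with constant probability.

\subsection*{Upper Bounds: Counting Paths}

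We begin with the Web graph. Started from the measure $d(u)/N$, the walk has this measure at all times. It dominates the uniform measure on non-isolated nodes, so
\begin{equation}
\Prob(T\le t\mid\text{graph},v)\le\frac1N+\frac{t+1}N\sum_{y\in B_r(v)}d(y).
\label{union}
\end{equation}
The average of this bound is dominated by rare destinations close to large hubs, which we treat separately. For $Z\ge1$ put
\[
\varepsilon=Z^{\gamma-1},\qquad U_0=Z^{\alpha},\qquad U_k=Z^{\Lambda_{k-1}}\quad(k\ge1).
\]
Call $v$ {\it regular} if every self-avoiding path $v=x_0,x_1,\dots,x_k$ with $1\le k\le r$ has $w_{x_k}\le U_k$. Paths that obey these limits up to their last step are counted by
\[
n_1(y)=\sum_v\kappa(v,y),\qquad n_{k+1}(y)=\sum_{x:\,w_x\le U_k}n_k(x)\kappa(x,y).
\]

\begin{lemma}\label{paths}
For $1\le k\le r$,
\begin{equation}
\frac1N\sum_{w_y>U_k}n_k(y)\lesssim\varepsilon,\qquad
\frac1N\sum_{w_y\le U_k}n_k(y)w_y^\gamma\lesssim\varepsilon U_k^\gamma,\qquad
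\max_{w_y\le U_k}n_k(y)\lesssim\varepsilon U_k .
\label{three}
\end{equation}
\end{lemma}

\begin{proof}
For $U\ge1$, comparison with integrals gives
\begin{equation}
\frac1N\sum_{w_x\le U}w_x^a\lesssim U^{\max\{a-1,0\}},\qquad
\frac1N\sum_{w_x>U}w_x^a\lesssim U^{a-1}\quad(a<1).
\label{mom}
\end{equation}
By (\ref{Lambda}) and $1\le\lambda\le\mu$, we have $U_k\ge U_{k-1}^\lambda$ and $U_{k+1}\ge U_{k-1}^\mu$ for $k\ge1$. Also $\zeta(1-\zeta)\ge\gamma(1-\gamma)$. Therefore
\begin{equation}
U_k^\zeta\le U_{k+1}^{1-\gamma},\qquad U_{k-1}^\gamma\le U_{k+1}^{1-\gamma},\qquad U_{k-1}^\gamma\le U_k^{1-\zeta}.
\label{ineq}
\end{equation}
We show by induction that
\begin{equation}
n_k(y)\lesssim\varepsilon\big(U_k^{1-\gamma}w_y^\gamma+U_{k-1}^\gamma w_y^\zeta\big).
\label{ind}
\end{equation}
For $k=1$ this follows from (\ref{mom}), since $\varepsilon U_1^{1-\gamma}=\varepsilon U_0^\gamma=1$. Assume it for $k$. As $2\gamma>1$ and $\gamma+\zeta\ge1$, Eqs.\ (\ref{mom}) and (\ref{ineq}) give
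\begin{align*}
\frac1N\sum_{w_x\le U_k}n_k(x)w_x^\gamma&\lesssim\varepsilon\big(U_k^\gamma+U_{k-1}^\gamma U_k^{\gamma+\zeta-1}\big)\lesssim\varepsilon U_k^\gamma,\\
\frac1N\sum_{w_x\le U_k}n_k(x)w_x^\zeta&\lesssim\varepsilon\big(U_k^\zeta+U_{k-1}^\gamma U_k^{\max\{2\zeta-1,0\}}\big)\lesssim\varepsilon U_{k+1}^{1-\gamma}.
\end{align*}
The left sides are the coefficients of $w_y^\zeta$ and $w_y^\gamma$ in $n_{k+1}(y)$, which proves (\ref{ind}). The first line is also the second bound in (\ref{three}). The other two bounds follow from (\ref{ind}), (\ref{mom}) and the last inequality in (\ref{ineq}).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{web}]
An irregular destination has a path whose first violation occurs at some step $k\le r$. By (\ref{pairs}) and the first bound in (\ref{three}), w.h.p.\ the fraction of irregular destinations is $\lesssim\varepsilon$. By Lemma \ref{deg} and the second bound in (\ref{three}), w.h.p.
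\[
\frac1N\sum_{v\ \rm regular}\ \sum_{y\in B_r(v)}d(y)\lesssim1+\varepsilon U_r^\gamma\lesssim\varepsilon U_r^\gamma .
\]
Choose $Z$ so that $U_r^\gamma=N/t$. Then $\varepsilon=(t/N)^{\theta_r}\ge1/N$, and (\ref{union}) gives $F_r(t)\lesssim\varepsilon$.

For (\ref{short}) we average (\ref{union}) over all $v$. By Lemma \ref{deg} we may replace $d(y)$ by $w_y^\gamma$. Pairs $(v,y)$ at distance at most one contribute $\lesssim\sum_yw_y^{2\gamma}\lesssim N^{2\gamma}$ in expectation to $\sum_v\sum_{y\in B_r(v)}w_y^\gamma$. This settles $r=1$.

For $r=2$ put $a=1/\lambda$, so that $\alpha\le a\le1$ and $\zeta a=1-\gamma$. We use $\min\{1,\kappa\}\le\kappa^a$ and $\sum_v\kappa(v,x)\lesssim w_x^\gamma$. The expected contribution of paths $v,x,y$ is then
\[
\lesssim\sum_{x,y}w_x^\gamma w_y^\gamma\kappa(x,y)^a
\lesssim N^{-a}\sum_xw_x^{\gamma(1+a)}\sum_yw_y\lesssim N^{1+\gamma-(1-\gamma)a},
\]
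where we used $\gamma(1+a)\ge1$. This bound is at least $N^{2\gamma}$. Multiplying it by $(t+1)/N^2$ gives the upper bound in (\ref{short}).
\end{proof}

\subsection*{Lower Bounds: Reaching the Hubs}

Let $h_x(t)$ be the probability, for a given graph, that the walk from a uniform start visits $x$ by time $t$. Define
\[
{\cal E}(f)=\sum_s\big(f(H_s)-f(O_s)\big)^2,\qquad
Q_x(t)=\min_{f:\,f(x)=1}\Big\{t\,{\cal E}(f)+\sum_yd(y)f(y)^2\Big\}.
\]
The next lemma adapts the standard relation between hitting times and capacity to a uniform start. It holds for the Web graph and for the trees.

\begin{lemma}\label{cap}
W.h.p., $h_x(t)\gtrsim Q_x(t)/N$ for all non-isolated $x$ and all $t\ge\log^2N$.
\end{lemma}

\begin{proof}
Let $t'=t/\log^2N$ and $z=t'/(1+t')\ge1/2$. Put $f(u)=\E_uz^{T_x}$, where $T_x$ is the hitting time of $x$ and the expectation is over the walk from $u$. If $P$ is the transition operator, then $f=zPf$ away from $x$. So the function $g=d\,(f-Pf+f/t')$ vanishes away from $x$, and $\sum g=\sum gf$. Since $\sum d\,(f-Pf)=0$ and $\sum df\,(f-Pf)={\cal E}(f)$, this reads
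\[
\sum_yd(y)f(y)=t'{\cal E}(f)+\sum_yd(y)f(y)^2\ge Q_x(t)/\log^2N .
\]
Next, $f\ge zPf$ everywhere, and young nodes have degree $\lesssim1$. Hence
\[
\sum_yf(y)\gtrsim\sum_{y\ \rm young}d(y)f(y)\ge z\sum_{y\ \rm young}d(y)Pf(y)=z\sum_yd'(y)f(y).
\]
By Lemma \ref{deg}, $\sum f\gtrsim\sum(1+d')f\gtrsim\sum df$. Finally $h_x(t)\ge N^{-1}\sum f-z^t$. The last term is negligible, because $z^t\le e^{-(\log^2N)/2}$ and $Q_x(t)\ge1$.
\end{proof}

The Web graph is not connected, so it has no spectral gap. We use instead the expansion of the bridges among its hubs. Let $L=(\log N)^{2/(2\gamma-1)}$, and call $K(L)$ the {\it core}.

\begin{lemma}\label{hub}
On the Web graph, w.h.p., $h_x(t)\gtrsim\min\{1,tw_x^\gamma/N\}$ for all $x$ in the core and all $t\ge\log^2N$.
\end{lemma}

\begin{proof}
Write $W(S)=\sum_{y\in S}w_y^\gamma$ and $W_0=W(K(L))\ge cNL^{\gamma-1}$. Let $S$ be a nonempty subset of the core with $W(S)\le W_0/2$. By (\ref{low}), given the tails, the number of bridges between $S$ and the rest of the core is a sum of independent indicators with mean at least
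\[
cW(S)W_0/N\ge cW(S)L^{\gamma-1}\ge c|S|L^{2\gamma-1}=c|S|\log^2N .
\]
There are at most $N^m$ sets of size $m$. So w.h.p.\ every such $S$ has $\gtrsim W(S)$ bridges to the rest of the core.

Let $f(x)=1$, and let $S$ be the set of core nodes where $f>1/2$. If $W(S)>W_0/2$, Lemma \ref{deg} gives $\sum df^2\ge cW_0\gtrsim N$.

Otherwise put $g=\max\{f-1/2,0\}$ on the core. Below, sums over $yy'$ run over the bridges with both ends $y,y'$ in the core. Applying the expansion bound to the level sets of $g^2$ and integrating gives
\[
\sum_{yy'}|g(y)^2-g(y')^2|\gtrsim\sum_yw_y^\gamma g(y)^2 .
\]
Bridges are disjoint pairs of links, so $\sum_{yy'}(g(y)-g(y'))^2\le2{\cal E}(f)$. Also
\[
\sum_{yy'}(g(y)+g(y'))^2\le2\sum_yd(y)g(y)^2\lesssim\sum_yw_y^\gamma g(y)^2 .
\]
The Cauchy--Schwarz inequality now yields ${\cal E}(f)\gtrsim\sum_yw_y^\gamma g(y)^2\ge w_x^\gamma/4$.

The two cases give $Q_x(t)\gtrsim\min\{N,tw_x^\gamma\}$, and Lemma \ref{cap} applies.
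\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{web}]
The search succeeds when the walker visits a node within distance $r$ of $v$. Lemmas \ref{climb}(a) and \ref{hub} therefore give, for $N^\delta\le U\le N$,
\[
F_r(t)\ge\frac{|B_r(K(U))|}N\min_{x\in K(U)}h_x(t)\gtrsim U^{-(1-\gamma)/\Lambda_{r-1}}\min\{1,tU^\gamma/N\}.
\]
Take $U=(N/t)^{1/\gamma}$ for (\ref{long}), and $U=N$ for (\ref{short}).
\end{proof}

\subsection*{Walks on Trees}

\begin{proof}[Proof of Theorem \ref{tree}]
Root the tree at node $1$. Let $C_y$ consist of $y$ and its descendants in the next $r$ generations, and let $C'_y$ be generation $r+1$ below $y$. Let $\sigma_x$ be the size of the subtree rooted at $x$.

{\it Upper bound.} If the walker is within distance $r$ of $v$, both lie in $C_y$, where $y$ is their last common ancestor. To visit $C_y$ the walk must start there, enter from the parent of $y$, or enter first from some $x\in C'_y$. The last case requires a start in the subtree of $x$. As in (\ref{union}), a given link is crossed in a given direction at a given step with probability at most $1/N$. Thus
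\begin{equation}
F_r(t)\le\frac1{N^2}\sum_y|C_y|\Big(|C_y|+t+\sum_{x\in C'_y}\min\{\sigma_x,t\}\Big).
\label{treeup}
\end{equation}

The sum of $w_x^\gamma$ over the children $x$ of $y$ has independent terms bounded by $w_y^\gamma$. By (\ref{prob}) its mean is $\lesssim\sum_{x>y}y^{-\gamma}x^{\gamma-1}w_x^\gamma\lesssim w_y^\gamma$. By the Chernoff bound, w.h.p.\ the sum itself is $\lesssim w_y^\gamma$ for all $y$. Iterating over generations, we get $|C_y|\lesssim w_y^\gamma$ w.h.p.\ for all $y$, and $\E\sum_{x\in C'_y}w_x^\gamma\lesssim w_y^\gamma$.

When the ancestral line of a later node first enters $\{1,\dots,x\}$, it lands on $x$ with probability $\psi_x$. Hence $\E\sigma_x=1+(N-x)\psi_x\lesssim w_x$, and $\E\min\{\sigma_x,t\}\lesssim w_x^\gamma t^{1-\gamma}$. Moreover $\sigma_x$ depends only on the links after $x$, so it is independent of the event $x\in C'_y$. Inserting these bounds in (\ref{treeup}) gives, w.h.p.,
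\[
F_r(t)\lesssim\frac1{N^2}\sum_yw_y^\gamma\big(t+t^{1-\gamma}w_y^\gamma\big)\lesssim\frac tN+t^{1-\gamma}N^{2\gamma-2}.
\]

{\it Lower bound.} We have $\Prob(H_s\le s/2)=\prod_{s/2<j<s}(1-\psi_j)\ge c$. So each step of an ancestral line at least halves the label with probability at least $c$, and w.h.p.\ the height $D$ of the tree is $\lesssim1$. Let $f(v)=1$. Either $f\le1/2$ at some node, and then ${\cal E}(f)\ge1/(8D)$, or else $\sum df^2\ge N/2$. Thus $Q_v(t)\gtrsim t$ for every $v$, and Lemma \ref{cap} gives $F_r(t)\gtrsim t/N$.

The second term matters only for $\gamma>1/2$. Put $n=\lceil N/t\rceil$. By Lemma \ref{deg}, the root has $\gtrsim n^\gamma$ children at time $n$ w.h.p. In this paragraph we condition on the tree at time $n$ instead of the environment. Assign each later node to its nearest ancestor in $\{1,\dots,n\}$. The $n$ classes grow as a P\'olya urn with increment $1+\alpha$. Their increments are therefore multinomial with probabilities $\Gamma_y/\sum_j\Gamma_j$, where the $\Gamma_y$ are independent Gamma variables with shapes at least $1-\gamma$ and total shape $n$. W.h.p.\ $\sum_j\Gamma_j\le2n$, and a fixed fraction of the root's children have $\Gamma_y\ge1$. By the Chernoff bound, the root then has $\gtrsim n^\gamma$ branches of size at least $ct$.

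Let $f(1)=1$. On each of these branches, either $f\le1/2$ somewhere, which contributes at least $t/(4D)$ to $t{\cal E}(f)$, or the branch contributes at least $ct$ to $\sum df^2$. Hence $Q_1(t)\gtrsim tn^\gamma$, and $h_1(t)\gtrsim(t/N)^{1-\gamma}$. A fraction $\gtrsim N^{\gamma-1}$ of the destinations are children of the root, so $F_r(t)\gtrsim t^{1-\gamma}N^{2\gamma-2}$.
\end{proof}

\subsection*{Optimal Search}

\begin{proof}[Proof of Theorem \ref{opt}]
The lower bound in (\ref{best}) is Lemma \ref{climb}(a) with $U=N/t$, since $|K(U)|\le t$ and $\gamma\theta_r=(1-\gamma)/\Lambda_{r-1}$.

For the upper bound choose $Z$ so that $U_r=N/t$. Then $\varepsilon=(t/N)^{\gamma\theta_r}$, and w.h.p.\ there are $\lesssim N\varepsilon$ irregular nodes. Let $Y_y$ be the number of regular nodes in $B_r(y)$. We bound its moment of order $m=\lceil\log N\rceil$.

Fix a shortest-path tree rooted at $y$. Given $m$ regular nodes in $B_r(y)$, follow their paths toward $y$ one after another. Stop each path when it meets $y$ or an earlier path. This gives $m$ segments, which determine the $m$ nodes and use distinct pairs. Each segment has some length $j\le r$ and obeys the limits $U_1,\dots,U_j$. It ends at one of at most $mr+1$ nodes fixed by the earlier segments. We apply (\ref{pairs}) and sum over the segments in reverse order. By the last bound in (\ref{three}) and $\varepsilon U_r\ge1$,
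\[
\E Y_y^m\le R^m,\qquad R=(mr+1)\Big(1+\sum_{j=1}^r\ell_0^j\max_{w_x\le U_j}n_j(x)\Big)\lesssim\varepsilon U_r .
\]
Hence $\Prob(Y_y\ge e^2R)\le N^{-2}$. W.h.p., every $S$ with $|S|\le t+1$ thus satisfies
\[
|B_r(S)|\lesssim N\varepsilon+(t+1)\varepsilon U_r\lesssim N\varepsilon .
\]
Given the graph, the start and the random choices of a strategy, the nodes it visits until it succeeds follow a sequence that does not depend on $v$. Its success probability is therefore at most the left side of (\ref{best}).

For the local strategy, let $U=\ell'N/t$ with $\ell'$ a power of $\log N$. Call a node {\it heavy} if its degree is at least $U^\gamma/\log N$. By Lemma \ref{deg}, all nodes of $K(U)$ are heavy and the number of heavy nodes is $\lesssim N/U$. We choose $\ell'$ so that this number is at most $t/8$. Group the heavy nodes into clusters by joining those at distance at most two.

The walker performs a simple random walk. On first meeting a cluster it tours the cluster depth first, returns to the node where the tour began, and resumes the walk. A tour costs at most four steps per node, so all tours together cost at most $t/2$ steps. Since $b\ge1-\gamma$, Lemma \ref{hub} shows that the underlying walk visits node $1$ within $t/2$ steps with probability $\gtrsim1$. By Lemma \ref{climb}(b), the cluster of node $1$ contains $K(U)$. By Lemma \ref{climb}(a), the success probability is $\gtrsim(t/N)^{\gamma\theta_r}$.
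\end{proof}

The exponents trace the advantage of cycles to two moves that a tree lacks. A rewired link raises the weight of the largest hub in view to the power $\lambda$, and a bridge of two links raises it to the power $\mu$. The best combination of these moves within the horizon fixes the distribution of search times. We have not determined $F_r$ for $r\ge3$ at times below $N^{1-\gamma}$, the shape of the cutoff at times of order $N$, or the effect of queues.

\end{document}
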